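\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\acl}{acl}
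\DeclareMathOperator{\dcl}{dcl}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\cat}{{}^{\frown}}

\title{Simplicity and tree properties of structures enriched on a stably embedded set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a stably embedded definable set in a theory $T$, and let $T[\QQ]$ be obtained by putting arbitrary further structure $\QQ$ on $Q$. We show that $T[\QQ]$ is simple if and only if $T$ and $\QQ$ are, and likewise for supersimplicity, $\mathrm{NSOP}_1$, $\mathrm{NSOP}_3$, $\mathrm{NTP}_2$ and $\mathrm{NATP}$. This removes all additional hypotheses from the preservation theorems for simplicity and $\mathrm{NSOP}_1$ of Conant, d'Elb\'ee, Halevi, Jimenez and Rideau-Kikuchi. When $T$ is simple we also determine forking and Kim-independence over models. This last part builds on Ludwig's analysis of additive torsors in difference fields with a character.
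\end{abstract}

\maketitle

\section{Introduction}

Many structures arise by taking a well-understood theory $T$, choosing a stably embedded definable set $Q$, and adding structure $\QQ$ on $Q$ alone. Typical choices of $Q$ are the residue field of a valued field, the constants of a differential field and the fixed field of a difference field. One expects the resulting theory $T[\QQ]$ to be no wilder than its two constituents.

For NIP this is a theorem going back to Chernikov and Simon \cite{CS}, see also Jahnke and Simon \cite{JS}. Conant, d'Elb\'ee, Halevi, Jimenez and Rideau-Kikuchi \cite{CDHJR} studied the construction systematically and proved it for stability, superstability and $\omega$-stability. For simplicity and $\mathrm{NSOP}_1$ they need three further assumptions: $T$ is simple, $T$ eliminates hyperimaginaries, and $Q$ satisfies a condition on the behaviour of algebraic closure. In particular their theorem does not apply when $T$ is $\mathrm{NSOP}_1$ but not simple. The general question was left open. \textit{If $T$ and $\QQ$ are simple, or $\mathrm{NSOP}_1$, is the same true of $T[\QQ]$?}

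The difficulty is that two independent tuples may jointly define elements of $Q$ which neither of them accounts for, and $\QQ$ can constrain these elements. Ludwig \cite{Lud} analysed this phenomenon in the theory $\mathrm{ACFA}^+$, where $T=\mathrm{ACFA}$ and the fixed field carries an additive character as in \cite{Hru}. If $\alpha_1,\alpha_2$ are independent solutions of $\sigma(x)-x=e$, then $\alpha_1-\alpha_2$ is such an element, and the character can use it to obstruct 3-amalgamation. By a coheir argument he shows that these torsors are the only obstruction. They become harmless once the base contains a solution $\alpha_0$, because then
\[\alpha_1-\alpha_2=(\alpha_1-\alpha_0)-(\alpha_2-\alpha_0)\]
and each term belongs to one side. This is how he proves that $\mathrm{ACFA}^+$ is simple.

Similarly, in our proofs an element of $Q$ defined by a pair does no harm once it has been attributed to the separate members of the pair. We show that a suitable attribution can always be made, with no group or torsor in sight, and so answer the question positively.

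\subsection*{Presentation of main results}
Throughout, $Q$ is stably embedded in $T$ and $\QQ$ is an arbitrary expansion of the structure induced on $Q$.

\begin{theoremintro}[See Theorems \ref{thm:simple} and \ref{thm:patterns}]\label{A}
For each of the following properties, $T[\QQ]$ has it if and only if both $T$ and $\mathrm{Th}(\QQ)$ have it:
\[\text{simple},\quad\text{supersimple},\quad \mathrm{NSOP}_1,\quad \mathrm{NSOP}_3,\quad \mathrm{NTP}_2,\quad \mathrm{NATP}.\]
\end{theoremintro}

The ``only if'' direction is clear, as $T$ and $\QQ$ are interpretable in $T[\QQ]$. For the converse, we write every formula of $T[\QQ]$ as $\theta(f(x,y))$, where $f$ is a function into $Q$ definable in $T$ and $\theta$ is a formula of $\QQ$. Given a tree or an array of parameters $b_i$ for this formula, we attach to each $b_i$ one value $v_i$ of $f(x,b_i)$ that serves for all the relevant $x$. Tameness of $\QQ$ makes this possible. The formula $f(x,y)=z$ then has the same tree or array in $T$.

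The induction which produces the $v_i$ is related to the one-variable theorems of Chernikov \cite{Che}, Chernikov and Ramsey \cite{CR}, Ramsey \cite{Ram} and Ahn, Kim and Lee \cite{AKL}. Those arguments absorb one extra tuple into the base, whereas we need a different tuple at every node. The $\mathrm{NTP}_2$ case is close to the array extension lemma of Chernikov and Hils \cite{CHi}, and $\mathrm{NTP}_2$ also occurs in the applications in \cite{CDHJR}. We therefore claim no priority for that case.

Write $\tr(A)$ for the set of elements of $Q^{\mathrm{eq}}$ that are definable over $A$ in $T$. The next result is the general form of the fact that torsors have points in every model.

\begin{theoremintro}[See Proposition \ref{prop:models}]
Let $T$ be simple, and let $a$ and $b$ be independent over a model $M$. Then they are independent over $M\cup Q$, and $\tr(Mab)\subseteq\acl(\tr(Ma)\tr(Mb))$.
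\end{theoremintro}

\begin{theoremintro}[See Theorem \ref{thm:indep}]\label{C}
Let $T$ be simple and $\QQ$ be $\mathrm{NSOP}_1$. Then $a$ and $b$ are Kim-independent over a model $M$ of $T[\QQ]$ if and only if they are independent over $M$ in $T$ and $\tr(Ma)$, $\tr(Mb)$ are Kim-independent over $Q(M)$ in $\QQ$. If $\QQ$ is simple, this describes forking over models.
\end{theoremintro}

A description of this shape was obtained in \cite{CDHJR} under the additional assumptions above. Torsors show that it fails over algebraically closed sets in general (Example \ref{ex:torsor}).

\subsection*{Structure of the article}
Section \ref{sec:prelim} describes types and formulas in $T[\QQ]$. Section \ref{sec:simple} treats simplicity and supersimplicity, and Section \ref{sec:patterns} treats the other four properties by one common argument. In Section \ref{sec:indep} we determine independence over models. Section \ref{sec:further} contains some remarks and the questions that remain.

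\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}
Let $T$ be the theory of an $L$-structure $M_0$, and let $Q$ be an infinite $\emptyset$-definable set. (If $Q$ is finite, the enrichment is definable from finitely many constants.) We assume that $Q$ is \emph{stably embedded}: in every model of $T$, every subset of $Q^n$ that is definable with parameters is definable with parameters from $Q$.

The \emph{induced structure} on $Q(M_0)$ has a predicate for each $\emptyset$-definable subset of $Q^n$. Let $\QQ$ be any expansion of it, which we may take to be relational, and put $T_Q=\mathrm{Th}(\QQ)$. Then $T^+=T[\QQ]$ is the theory of $M_0$ with the new relations added. Its language is $L^+$.

\begin{convention}
We replace $T$ by $T^{\mathrm{eq}}$, and $Q$ by the family of all sorts of $T^{\mathrm{eq}}$ that are quotients of powers of $Q$. This only adds interpretable sorts to $T$, $T_Q$ and $T^+$, so it affects none of the properties in Theorem \ref{A}. Now $Q$ codes finite products and disjoint unions of its sorts, and it has a sort with two $\emptyset$-definable elements.
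\end{convention}

\begin{notation}
We work in a monster model $\mon$ of $T^+$ and write $Q$ for $Q(\mon)$. Equality of types in $T$, $T_Q$ and $T^+$ is written $\equiv^L$, $\equiv^Q$ and $\equiv^+$. The symbols $\dcl$, $\acl$ and $\ind$ always refer to $T$. When all of $Q$ is used as a set of parameters, forking is computed in a larger monster model.

The \emph{trace} of a small tuple $a$ is $\tr(a)=\dcl(a)\cap Q$, enumerated in a way that depends only on $\tp_L(a)$.
\end{notation}

By compactness, stable embeddedness holds uniformly. Passing to canonical parameters, for every $L$-formula $\varphi(x,z)$ with $z$ ranging over $Q$ we get an $L$-formula $\varphi'$ and an $L$-definable function $g$ into $Q$ such that
\begin{equation}\label{eq:se}
T\vdash\varphi(x,z)\leftrightarrow\varphi'(g(x),z).
\end{equation}
Consequently $\tp_L(a/\tr(a))\vdash\tp_L(a/Q)$. For a tuple $q$ from $Q$ it also follows that $\tp_L(q/\tr(a))\vdash\tp_L(q/a)$ and $\tr(qa)\subseteq\dcl(q\tr(a))$.

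\subsection{Types and formulas in $T^+$}
The results of this subsection are known, see \cite{CDHJR} and \cite[Appendix II]{Lud}. We include the short proofs.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item $a\equiv^+a'$ if and only if $a\equiv^La'$ and $\tr(a)\equiv^Q\tr(a')$.
\item Let $q,q'$ be tuples from $Q$. If $a\equiv^+a'$ and $q\tr(a)\equiv^Qq'\tr(a')$, then $qa\equiv^+q'a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is necessary. Pairs $(a,a')$ satisfying it agree on atomic $L^+$-formulas, so it is enough to show that they form a back-and-forth system. Given $b$, put $t=\tr(ab)$ and choose $t'$ with $t\tr(a)\equiv^Qt'\tr(a')$. By \eqref{eq:se} we have $ta\equiv^Lt'a'$. Choose $b'$ with $tab\equiv^Lt'a'b'$. Then $t'=\tr(a'b')$, so $(ab,a'b')$ satisfies the condition.

(2) By \eqref{eq:se} we have $qa\equiv^Lq'a'$. The traces of these tuples are defined from $q\tr(a)$ and $q'\tr(a')$ by the same functions, so (1) applies.
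\end{proof}

\begin{corollary}\label{cor:normal}
Modulo $T^+$ the following hold.
\begin{enumerate}
\item Every $L^+$-formula $\varphi(x)$ is equivalent to $\theta(f(x))$, for some formula $\theta$ of $T_Q$ and some $L$-definable function $f$ into $Q$.
\item Every $L^+$-formula $\chi(z,y)$ with $z$ ranging over $Q$ is equivalent to $\chi'(z,g(y))$, for some formula $\chi'$ of $T_Q$ and some $L$-definable function $g$ into $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
The formulas $\theta(f(x))$ are closed under Boolean combinations. They include the $L$-formulas, by taking characteristic functions. A partial function can be made total by adding a point to its target, so they separate types by Lemma \ref{lem:types}(1). Now (1) follows by compactness. For (2), write $\chi$ as $\theta(f(z,y))$ and apply \eqref{eq:se} to the graph of $f(\cdot,y)$.
\end{proof}

\section{Simplicity and supersimplicity}\label{sec:simple}

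We use the basic theory of forking in simple theories from \cite{Wag}. Recall that a theory is simple if and only if the type of any finite tuple over a set $B$ does not divide over some subset of $B$ of size at most that of the language. It is supersimple if this subset can be taken finite.

In the next lemma the tuple $u$ plays the part of the differences $\alpha_1-\alpha_0$ in the introduction. It accounts for everything that $a$ contributes to $Q$ in the presence of $B$.

\begin{lemma}\label{lem:lift}
Let $T$ be simple, $C\subseteq B$ small sets, and $u$ a small tuple from $Q$ with $a\ind_{Cu}BQ$. If $(B_i)_{i<\omega}$ is $L^+$-indiscernible over $Cu$ and $B_0=B$, then there is $a'$ with $a'B_i\equiv^+aB$ for all $i$.
\end{lemma}

\begin{proof}
Put $B'=\acl(Bu)$. If $e\in\tr(aB')$, then $a\ind_{B'}e$ and $e\in\dcl(aB')$, so $e\in B'$. Hence
\begin{equation}\label{eq:trace}
\tr(aB')\subseteq B'.
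\end{equation}
By Ramsey's theorem and compactness, extend $(B_i)$ to a sequence $(B_i')$ which is $L^+$-indiscernible over $Cu$ and satisfies $B_iB_i'\equiv^+_{Cu}BB'$. As $\tp_L(a/B')$ does not divide over $Cu$ in $T$, there is $a'$ with $a'B_i'\equiv^LaB'$ for all $i$.

By \eqref{eq:trace}, $\tr(a'B_i')$ is the subtuple of $B_i'$ that corresponds to the subtuple $\tr(aB')$ of $B'$. These subtuples have the same $T_Q$-type, since $B_i'\equiv^+B'$. Lemma \ref{lem:types}(1) now gives $a'B_i'\equiv^+aB'$.
\end{proof}

\begin{theorem}\label{thm:simple}
If $T$ and $T_Q$ are simple, then so is $T^+$. If they are supersimple, then so is $T^+$.
\end{theorem}

\begin{proof}
Let $a$ be a finite tuple and $B$ a small set. Local character in $T$, applied to $\tp_L(a/BQ)$, gives $C_0\subseteq B$ and $u\subseteq Q$ with $a\ind_{C_0u}BQ$. Local character in $T_Q$ gives $D\subseteq\tr(B)$ such that the $T_Q$-type of $u$ over $\tr(B)$ does not divide over $D$. Choose $C$ with $C_0\subseteq C\subseteq B$ and $D\subseteq\tr(C)$. All of $C_0,u,D,C$ can be taken of size at most $|T^+|$, and finite in the supersimple case. We claim that $\tp^+(a/B)$ does not divide over $C$.

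Let $(B_i)_{i<\omega}$ be $L^+$-indiscernible over $C$ with $B_0=B$. The sequence $(\tr(B_i))$ is $T_Q$-indiscernible over $D$, so there is $u'$ with $u'\tr(B_i)\equiv^Qu\tr(B)$ for all $i$. By Lemma \ref{lem:types}(2) we have $u'B_i\equiv^+uB$ for all $i$. After replacing $(B_i)$ by a conjugate over $B$, we may therefore assume that it is $L^+$-indiscernible over $Cu$. Base monotonicity gives $a\ind_{Cu}BQ$, and the claim follows from Lemma \ref{lem:lift}.
\end{proof}

\section{Tree properties and $\mathrm{SOP}_3$}\label{sec:patterns}

Outside simple theories no small tuple $u$ as in Lemma \ref{lem:lift} need exist. For example, in a vector space with a bilinear form, a vector $a$ can produce a new scalar $[a,b]$ with each of arbitrarily many vectors $b$. In this section we attribute the value $f(a,b)$ to $b$ instead.

\begin{theorem}\label{thm:patterns}
Let $P$ be one of $\mathrm{NSOP}_1$, $\mathrm{NSOP}_3$, $\mathrm{NTP}_2$ and $\mathrm{NATP}$. If $T$ and $T_Q$ have $P$, then so does $T^+$.
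\end{theorem}

\subsection{Patterns}
An \emph{anticlique} in a graph is a set of pairwise non-adjacent vertices.

\begin{definition}
Let $\Gamma$ be a graph on a set $I$. A formula $\varphi(x,y)$ \emph{has $\Gamma$} if there are parameters $(b_i)_{i\in I}$ such that
\begin{itemize}
\item $\{\varphi(x,b_i):i\in A\}$ is consistent for every anticlique $A$, and
\item $\varphi(x,b_i)\wedge\varphi(x,b_j)$ is inconsistent whenever $i$ and $j$ are adjacent.
\end{itemize}
A theory has $\Gamma$ if one of its formulas does.
\end{definition}

We use four graphs. Each comes with a notion of when two finite sets of vertices have the same \emph{shape}.
\begin{enumerate}
\item[$(\mathrm{TP}_2)$] $I=\mathbb Q\times\omega$, and distinct vertices are adjacent if they lie in the same row $\{q\}\times\omega$. Shapes are taken up to bijections that preserve the order of the rows and the order within each row.
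\item[$(\mathrm{SOP}_3)$] $I=\mathbb Q$, coloured by $0$ and $1$ with both colours dense. Vertices $i<j$ are adjacent if $i$ has colour $1$ and $j$ has colour $0$. The shape of a set is the word formed by its colours in increasing order.
\item[$(\mathrm{SOP}_2)$] $I=2^{<\omega}$, and vertices are adjacent if they are incomparable.
\item[$(\mathrm{ATP})$] $I=2^{<\omega}$, and distinct vertices are adjacent if they are comparable.
\end{enumerate}
In the last two cases, the shape of a set is its quantifier-free type in the language of the tree order $\trianglelefteq$, the meet $\wedge$ and the lexicographic order.

\begin{fact}\label{fact:patterns}
\begin{enumerate}
\item A theory has $\mathrm{TP}_2$, $\mathrm{SOP}_3$, $\mathrm{SOP}_2$ or $\mathrm{ATP}$ if and only if it has the corresponding graph.
\item In that case the parameters can be chosen so that the type of $(b_i)_{i\in S}$, for finite $S$, depends only on the shape of $S$.
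\item \cite{Mut} A theory is $\mathrm{NSOP}_1$ if and only if it is $\mathrm{NSOP}_2$.
\end{enumerate}
\end{fact}

For $\mathrm{TP}_2$, $\mathrm{SOP}_2$ and $\mathrm{ATP}$, part (1) is the definition (see \cite{Che}, \cite{CR} and \cite{AK}). Part (2) is the existence of indiscernible arrays and strongly indiscernible trees \cite{KKS,TT}. For trees one extends the pattern to $\omega^{<\omega}$ by compactness, extracts, and restricts again.

For $\mathrm{SOP}_3$, both parts restate the following characterisation, due to Shelah \cite{She} (see also \cite[Section 7]{Con}). A theory has $\mathrm{SOP}_3$ if and only if there are formulas $\varphi_0,\varphi_1$ and an indiscernible sequence $(c_i)_{i\in\mathbb Q}$ such that
\[\{\varphi_0(x,c_i):i\le k\}\cup\{\varphi_1(x,c_i):i>k\}\]
is consistent for every $k$, while $\varphi_1(x,c_i)\wedge\varphi_0(x,c_j)$ is inconsistent for $i<j$. To obtain the graph, let $b_i$ consist of $c_i$ and a code for the colour of $i$. For the converse, pair off an increasing sequence of vertices of alternating colours $0,1,0,1,\dots$ and extract an indiscernible sequence.

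\subsection{Liftable sets}
Fix one of the four graphs $\Gamma$. For the rest of the section we assume that $T^+$ has $\Gamma$ and that $T_Q$ does not. We shall show that $T$ has $\Gamma$, which proves Theorem \ref{thm:patterns} by Fact \ref{fact:patterns}.

Let $\varphi(x,y)$ have $\Gamma$ in $T^+$, with parameters $(b_i)_{i\in I}$ as in Fact \ref{fact:patterns}(2). By Corollary \ref{cor:normal}(1) we may write
\[\varphi(x,y)=\theta(f(x,y)).\]

\begin{definition}
A \emph{lifting} of a finite set $S\subseteq I$ is a family $(v_i)_{i\in S}$ from $Q$ such that
\begin{itemize}
\item $\theta(v_i)$ holds for all $i\in S$, and
\item $\{f(x,b_i)=v_i:i\in A\}$ is consistent for every anticlique $A\subseteq S$.
\end{itemize}
We call $S$ \emph{liftable} if it has a lifting.
\end{definition}

Being a lifting is expressed by a formula in $(v_i,b_i)_{i\in S}$ that depends only on the graph on $S$. So liftability depends only on the shape of $S$. Every finite anticlique is liftable: take $a$ satisfying all its formulas $\varphi(x,b_i)$ and put $v_i=f(a,b_i)$.

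The next lemma is the only place where the assumption on $T_Q$ is used.

\begin{lemma}\label{lem:split}
Let $R\subseteq I$ be finite, and let $(Y_\tau)_{\tau\in I}$ be subsets of $I\setminus R$ of bounded finite size. Suppose that $R\cup\bigcup_{\tau\in X}Y_\tau$ is liftable for every finite anticlique $X$. Then there are adjacent $\tau,\tau'$ with the following property. If $Z\subseteq Y_\tau$, $Z'\subseteq Y_{\tau'}$ and every element of $Z$ is adjacent to every element of $Z'$, then $R\cup Z\cup Z'$ is liftable.
\end{lemma}

\begin{proof}
Let $z=(z_i)_{i\in R}$ be variables ranging over $Q$. Let $\chi_\tau(z)$ be the formula, with parameters, saying that $z$ extends to a lifting of $R\cup Y_\tau$. Only finitely many graphs occur on the sets $R\cup Y_\tau$. Coding a case distinction in the parameters, we can thus write $\chi_\tau(z)$ as $\chi(z,c_\tau)$ for a single formula $\chi$. By Corollary \ref{cor:normal}(2), it is equivalent to $\chi'(z,g(c_\tau))$ for a formula $\chi'$ of $T_Q$.

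By hypothesis and compactness, $\{\chi_\tau(z):\tau\in X\}$ is consistent for every anticlique $X$. Since $\chi'$ does not have $\Gamma$, there are adjacent $\tau,\tau'$ for which $\chi_\tau\wedge\chi_{\tau'}$ is consistent. So $R\cup Y_\tau$ and $R\cup Y_{\tau'}$ have liftings that agree on $R$.

Given $Z$ and $Z'$, which are disjoint, use the first lifting on $R\cup Z$ and the second on $R\cup Z'$. Every anticlique in $R\cup Z\cup Z'$ is contained in one of these two sets, so the result is a lifting.
\end{proof}

\subsection{Arrays and sequences}

\begin{lemma}\label{lem:tp2}
In the case $(\mathrm{TP}_2)$, every finite set is liftable.
\end{lemma}

\begin{proof}
Let $r$ be the largest number of elements of $S$ in one row, and let $n$ be the number of rows attaining it. We use lexicographic induction on $(r,n)$. If $r\le1$, then $S$ is an anticlique.

Otherwise let row $q$ contain $r$ elements of $S$, and let $R$ be the part of $S$ in the other rows. Choose an injection $k\mapsto q_k$ of $\mathbb Q$ into an interval around $q$ that contains no row of $R$. Put
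\[Y_{(k,j)}=\{(q_k,m):j(r-1)\le m<(j+1)(r-1)\}.\]
For a finite anticlique $X$, the set $R\cup\bigcup_{\tau\in X}Y_\tau$ arises from $S$ by replacing one row of size $r$ with finitely many rows of size $r-1$. It is liftable by induction.

Lemma \ref{lem:split} gives $\tau=(k,j)$ and $\tau'=(k,j')$ with $j\ne j'$. Let $Z=Y_\tau$ and let $Z'$ consist of one element of $Y_{\tau'}$. Then $R\cup Z\cup Z'$ is liftable and has the shape of $S$.
\end{proof}

\begin{lemma}\label{lem:sop3}
In the case $(\mathrm{SOP}_3)$, every finite set is liftable.
\end{lemma}

\begin{proof}
We use induction on the number of occurrences of $10$ as consecutive letters in the word of $S$. If there is none, then $S$ is an anticlique.

Otherwise choose a maximal run $S_1$ of $1$'s that is immediately followed by a maximal run $S_0$ of $0$'s, and let $R=S\setminus(S_0\cup S_1)$. Inside the component of $\mathbb Q\setminus R$ that contains $S_0\cup S_1$, choose disjoint open intervals $(J_\tau)_{\tau\in\mathbb Q}$ ordered like their indices. If $\tau$ has colour $\epsilon$, let $Y_\tau\subseteq J_\tau$ consist of $|S_\epsilon|$ points of colour $\epsilon$.

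For a finite anticlique $X$, the word of $R\cup\bigcup_{\tau\in X}Y_\tau$ arises from that of $S$ by replacing the subword of $S_1\cup S_0$ with a word $0\cdots01\cdots1$. The preceding letter, if any, is $0$, and the following letter, if any, is $1$. So the number of occurrences of $10$ drops by one, and the set is liftable.

Lemma \ref{lem:split} gives $\tau<\tau'$ of colours $1$ and $0$ such that $R\cup Y_\tau\cup Y_{\tau'}$ is liftable. This set has the shape of $S$.
\end{proof}

\subsection{Trees}
A \emph{branching node} of $S\subseteq2^{<\omega}$ is the meet of two incomparable elements of $S$. We call $S$ \emph{sparse} if it contains none of its branching nodes. Both proofs below modify $S$ only above one node $\mu$, and they use the following observation.
\begin{quote}
$(\ast)$ If $\rho$ does not extend $\mu$, then $\rho$ has the same meet, and the same tree and lexicographic relations, with every node extending $\mu$ as it has with $\mu$.
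\end{quote}

\begin{lemma}\label{lem:sop2}
In the case $(\mathrm{SOP}_2)$, every finite sparse set is liftable.
\end{lemma}

\begin{proof}
We use induction on the number of branching nodes of $S$. If there is none, then $S$ is a chain, that is, an anticlique.

Otherwise let $\mu$ be a maximal branching node. Then $\mu\notin S$, and for $\epsilon=0,1$ the elements of $S$ extending $\mu\cat\epsilon$ form a non-empty chain $S_\epsilon$. Let $R=S\setminus(S_0\cup S_1)$ and $\ell=\max(|S_0|,|S_1|)$. Define
\[e(\emptyset)=\mu,\qquad e(\tau\cat\epsilon)=e(\tau)\cat0^\ell\cat\epsilon,\qquad Y_\tau=\{e(\tau)\cat0^t:t<\ell\}.\]
If $X$ is a finite chain, then $\bigcup_{\tau\in X}Y_\tau$ is a chain of nodes extending $\mu$. By $(\ast)$, every branching node of $R\cup\bigcup_{\tau\in X}Y_\tau$ is a branching node of $S$ that does not extend $\mu$. So this set is sparse and has fewer branching nodes than $S$. It is liftable by induction.

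Lemma \ref{lem:split} gives incomparable $\tau,\tau'$, say with $\tau$ lexicographically first. Every element of $Y_\tau$ is incomparable with every element of $Y_{\tau'}$, and all their meets equal one node extending $\mu$. Choose $Z\subseteq Y_\tau$ of size $|S_0|$ and $Z'\subseteq Y_{\tau'}$ of size $|S_1|$. Then $R\cup Z\cup Z'$ is liftable, and by $(\ast)$ it has the shape of $S$.
\end{proof}

\begin{lemma}\label{lem:atp}
In the case $(\mathrm{ATP})$, every finite sparse set is liftable.
\end{lemma}

\begin{proof}
We use induction on the number of elements of $S$ that have a proper extension in $S$. If there is none, then $S$ is an antichain, that is, an anticlique.

Otherwise let $\mu$ be maximal among these elements. Its proper extensions in $S$ form a non-empty antichain $\mu\cat A$. As $S$ is sparse, all meets of elements of $\mu\cat A$ lie strictly above $\mu$. Let $R$ be the set of elements of $S$ that do not extend $\mu$. Define
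\[e(\emptyset)=\mu,\qquad e(\tau\cat\epsilon)=e(\tau)\cat0\cat\epsilon,\qquad p_\tau=e(\tau)\cat0,\qquad A_\tau=e(\tau)\cat1\cat A,\]
and put $Y_\tau=\{p_\tau\}\cup A_\tau$.

If $X$ is a finite antichain, then $\bigcup_{\tau\in X}Y_\tau$ is an antichain of nodes extending $\mu$. By $(\ast)$, the set $R\cup\bigcup_{\tau\in X}Y_\tau$ is sparse. Those of its elements that have a proper extension in it lie in $R$ and had one in $S$. As $\mu$ is no longer among them, the set is liftable by induction.

Lemma \ref{lem:split} gives $\tau\triangleleft\tau'$. Then $p_\tau$ lies strictly below $e(\tau')$, hence strictly below all elements of $A_{\tau'}$ and all their meets. So $R\cup\{p_\tau\}\cup A_{\tau'}$ is liftable, and by $(\ast)$ it has the shape of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patterns}]
Every finite induced subgraph of $\Gamma$ is isomorphic to the graph on a liftable set. For $(\mathrm{TP}_2)$ and $(\mathrm{SOP}_3)$ this follows from Lemmas \ref{lem:tp2} and \ref{lem:sop3}. For the trees, the map
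\[(\epsilon_1,\dots,\epsilon_k)\mapsto(0,\epsilon_1,\dots,0,\epsilon_k)\]
preserves comparability and incomparability. Its image is sparse, since its elements have even length and its branching nodes have odd length. So Lemmas \ref{lem:sop2} and \ref{lem:atp} apply.

Let $(v_i)_{i\in S}$ be a lifting of $S$, and consider the $L$-formula $f(x,y)=z$ with parameters $(b_i,v_i)$. Its instances are consistent along anticliques by definition. The instance at $i$ implies $\varphi(x,b_i)$, because $\theta(v_i)$ holds. So the instances at adjacent vertices are inconsistent. By compactness, $f(x,y)=z$ has $\Gamma$ in $T$, as required.
\end{proof}

\section{Independence over models}\label{sec:indep}

In this section $T$ is simple. We first show that over a model the tuple $u$ of Lemma \ref{lem:lift} can be taken to be the trace of $a$ together with the base. The first step of the proof generalises the coheir argument of \cite[Section 4]{Lud}, which in turn goes back to \cite[(1.9)]{ChH}.

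We use the local ranks $D(\cdot,\psi,k)$ from \cite[Chapter 2]{Wag}. They are finite, and an extension of a type is non-forking if and only if it has the same ranks. The rank of a type is attained by one of its formulas, and the condition $D(\xi(x,y),\psi,k)\ge n$ is type-definable in $y$.

\begin{proposition}\label{prop:models}
Let $M\models T$ and $a\ind_Mb$, and put $u=\tr(Ma)$. Then
\[a\ind_{MQ}b,\qquad a\ind_{Mu}bQ,\qquad\tr(Mab)\subseteq\acl(u\tr(Mb)).\]
\end{proposition}

\begin{proof}
For the first assertion we may assume that $a$ and $b$ are finite.

Suppose first that $\tp_L(b/Ma)$ is finitely satisfiable in $M$. If $a$ forks with $b$ over $MQ$, then for some $\psi$ and $k$ the rank of $\tp_L(a/MQb)$ is smaller than
\[n=D(\tp_L(a/MQ),\psi,k).\]
So there are an $L(M)$-formula $\xi$ and a tuple $q$ from $Q$ such that $\xi(a,b,q)$ holds and $D(\xi(x,b,q),\psi,k)<n$. By type-definability, some $L(M)$-formula $\delta(y,z)$ true of $(b,q)$ implies $D(\xi(x,y,z),\psi,k)<n$. The formula
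\[\exists z\in Q\;\big(\xi(a,y,z)\wedge\delta(y,z)\big)\]
is satisfied by $b$, hence by some $m\in M$. If $q'$ is a witness for $m$, then $\xi(x,m,q')$ belongs to $\tp_L(a/MQ)$ and has rank less than $n$. This is a contradiction.

In general, let $(b_i)_{i<|T|^+}$ be a Morley sequence in a global coheir of $\tp_L(b/M)$. By the case just treated and finite character, $b_{<i}\ind_{MQ}b_i$ for all $i$. Since $a\ind_Mb$, there is $a'$ with $a'b_i\equiv^L_Mab$ for all $i$. By local character, $a'\ind_{MQb_{<i}}b_i$ for some $i$, and transitivity gives $a'\ind_{MQ}b_i$. An $L$-automorphism over $M$ sending $a'b_i$ to $ab$ preserves $Q$ setwise, so $a\ind_{MQ}b$.

By \eqref{eq:se}, $\tp_L(a/Mu)$ has a unique extension to $MQ$. Hence $a\ind_{Mu}Q$, and the second assertion follows by transitivity.

Finally, let $e\in\tr(Mab)$. Then $a\ind_{Mub}e$, so $e\in\acl(Mub)$. The type of $eu$ over $\tr(Mb)$ implies its type over $Mb$, so $e\in\acl(u\tr(Mb))$.
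\end{proof}

\begin{fact}[Kim's lemma, \cite{KR}]\label{fact:kim}
In an $\mathrm{NSOP}_1$ theory, let $M$ be a model and $(b_i)_{i<\omega}$ a Morley sequence in a global coheir of $\tp(b/M)$. Then $a$ is Kim-independent from $b$ over $M$ if and only if there is $a'$ with $a'b_i\equiv_Mab$ for all $i$. In a simple theory, Kim-independence over models is forking independence.
\end{fact}

\begin{theorem}\label{thm:indep}
Let $T$ be simple, $T_Q$ be $\mathrm{NSOP}_1$, and $M\models T^+$. The following are equivalent.
\begin{enumerate}
\item $a$ is Kim-independent from $b$ over $M$ in $T^+$.
\item $a\ind_Mb$, and $\tr(Ma)$ is Kim-independent from $\tr(Mb)$ over $Q(M)$ in $T_Q$.
\end{enumerate}
If $T_Q$ is simple, the same equivalence holds for forking independence.
\end{theorem}

\begin{proof}
The theory $T^+$ is $\mathrm{NSOP}_1$ by Theorem \ref{thm:patterns}, so Fact \ref{fact:kim} applies to all three theories. Let $(b_i)_{i<\omega}$ be a Morley sequence in a global coheir of $\tp^+(b/M)$. It is also a Morley sequence in a coheir over $M$ in the sense of $T$. Likewise $(\tr(Mb_i))$ is a Morley sequence in a coheir over $Q(M)$ in the sense of $T_Q$.

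Assume (1), and let $a'b_i\equiv^+_Mab$ for all $i$. Then $a'$ and $\tr(Ma')$ witness the two parts of (2).

Assume (2), and put $u=\tr(Ma)$. There is $u'$ with $u'\tr(Mb_i)\equiv^Qu\tr(Mb)$ for all $i$. By Lemma \ref{lem:types}(2) we have $u'b_i\equiv^+_Mub$ for all $i$. Using Ramsey's theorem and an automorphism over $M$, we may assume that $b_0=b$ and that $(b_i)$ is $L^+$-indiscernible over $Mu$. This does not change the type of the sequence over $M$. By Proposition \ref{prop:models} we have $a\ind_{Mu}bQ$. Lemma \ref{lem:lift}, with $C=M$ and $B=Mb$, gives $a'$ with $a'b_i\equiv^+_Mab$ for all $i$. This is (1).

The last sentence follows from Theorem \ref{thm:simple} and Fact \ref{fact:kim}.
\end{proof}

\begin{example}\label{ex:torsor}
Models cannot be replaced by algebraically closed sets in Proposition \ref{prop:models} or Theorem \ref{thm:indep}. Let $T$ be the theory of an infinite $\mathbb F_2$-vector space $Q$ together with a principal homogeneous space $X$. Let $\QQ$ name a subspace $H$ of infinite dimension and codimension. Both theories are $\omega$-stable.

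Take distinct $a,b\in X$ with $a-b\in H$. They are independent over $\emptyset$ in $T$, and $\tr(a)=\tr(b)=\tr(\emptyset)$. But they are interdefinable over $Q$, and in $T^+$ the formula $x-b\in H$ divides over the algebraic closure of $\emptyset$. The torsors defined by $\sigma(x)-x=e$ in \cite{Lud} cause the same failure of Proposition \ref{prop:models} in $\mathrm{ACFA}$.
\end{example}

\section{Further remarks and questions}\label{sec:further}

\subsection{Difference fields and continuous enrichments}
Every completion of $\mathrm{ACFA}$ is supersimple, and its fixed field is stably embedded \cite{ChH}. By Theorem \ref{A}, each of the six properties listed there passes from an arbitrary expansion of the induced structure on the fixed field to the whole difference field.

The proofs of Lemma \ref{lem:types}, Lemma \ref{lem:lift} and Theorem \ref{thm:simple} refer only to types. They do not use that the new predicates are two-valued, so they also apply to real-valued predicates on a discrete structure, as in \cite[Appendix II]{Lud}. The simplicity of $\mathrm{ACFA}^+$ is thus an instance of Theorem \ref{thm:simple}, given the simplicity of pseudofinite fields with an additive character \cite{Hru}. The finer results of \cite{Lud} on 3-amalgamation and the Kim--Pillay group do not follow in this way.

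\subsection{Other dividing lines}
Not every dividing line is preserved. By results of Chernikov and Hempel \cite{CHe}, an infinite-dimensional symplectic space over an algebraically closed field is 2-dependent, and so is the field with a generic predicate $P$. In the combined structure, the formula $P(x+[y_1,y_2])$ is not 2-dependent.

Our argument uses that each property in Theorem \ref{thm:patterns} is expressed by a graph of inconsistencies. It does not cover $\mathrm{NSOP}_n$ for $n\ge4$ or $\mathrm{NSOP}$, and we do not know whether these are preserved. We also do not know whether Theorem \ref{C} remains true, with Kim-independence in $T$, when $T$ is only $\mathrm{NSOP}_1$.

\end{document}
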